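# When is the space of tropical matrices of bounded rank Cohen–Macaulay?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Develin and Markwig–Yu determined the topology of the space of matrices of tropical rank two. We treat all ranks. For $2\le r<d\le n$, the space of $d\times n$ matrices of tropical rank at most $r$ is Cohen–Macaulay over $\mathbb Q$ if and only if $r=2$, or $r=d-1$, or $r=3$ and $d\le 6$. We compute its rational homology in the new cases. For $r=d-1$ we show that it is Cohen–Macaulay over $\mathbb Z$ and homotopy equivalent to a wedge of spheres.

## 1. Introduction

A real square matrix is *tropically nonsingular* if $\min_\sigma\sum_i A_{i\sigma(i)}$ is attained by only one permutation. The *tropical rank* of a matrix is the largest size of a nonsingular square submatrix.

Fix $2\le r<d\le n$. Let $X=X^r_{d,n}\subset\mathbb R^{d\times n}$ be the set of matrices of tropical rank at most $r$. It is a polyhedral fan, invariant under translation by the $(d+n-1)$-dimensional space $\Lambda=\{(u_i+v_j)\}$. Let $T=T^r_{d,n}$ be the link of the origin in $X/\Lambda$. Put
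$$m=r(d+n-r),\qquad s=m-d-n .$$

### Previous results

- Develin [Dev] proved that $T^2_{3,n}$ is shellable, with top homology of rank $2^n-3$.
- Markwig and Yu [MY] proved his conjecture that every $T^2_{d,n}$ is shellable. Its top homology has rank $\sum_k (k!)^2S(d-1,k)S(n-1,k)$, where $S$ denotes Stirling numbers of the second kind. Hacking [Hac] gave a Hodge-theoretic proof that the lower rational homology vanishes.
- Chan, Jensen and Rubei [CJR, §3] found by computer that $T^3_{5,5}$ has Euler characteristic $-3120$. They wrote that they expect its homology to be concentrated in the top dimension.
- Shitov [Shi], completing [DSS] and [CJR], determined when the $(r+1)$-minors form a tropical basis. Zwick [Zwi] showed that $\dim X>m$ when they do not.

I know of no earlier determination of the homology of $T^r_{d,n}$ for $r\ge3$, except in the hypersurface case $d=n=r+1$, where $T$ is a skeleton of a polytope.

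### New results

**Theorem A.** *For $2\le r<d\le n$ the following are equivalent.*

*(a) $T^r_{d,n}$ is Cohen–Macaulay over $\mathbb Q$.*

*(b) $T^r_{d,n}$ is pure.*

*(c) $r=2$, or $r=d-1$, or $r=3$ and $d\le6$.*

*In these cases $\dim T=s$, and the reduced rational homology of $T$ is concentrated in degree $s$. Its rank $\beta^r_{d,n}$ is given for $r=2$ by the Markwig–Yu formula, and otherwise by*
$$\beta^{d-1}_{d,n}=\sum_{k=2}^d(-1)^{d-k}\binom dk(k-1)^n,$$
$$\beta^3_{5,n}=6\cdot6^n-20\cdot5^n+15\cdot4^n+20\cdot3^n-40\cdot2^n+25,$$
$$\beta^3_{6,n}=126\cdot10^n-480\cdot9^n+580\cdot8^n-150\cdot7^n-300\cdot5^n+189\cdot4^n+215\cdot3^n-260\cdot2^n+90 .$$

Condition (c) is Shitov's condition. So $T$ is Cohen–Macaulay over $\mathbb Q$ exactly when the minors form a tropical basis. In all other cases no subdivision of $T$ is pure shellable.

For $T^3_{5,5}$ the reduced homology is $\mathbb Q^{3121}$, in degree $11$. This confirms the expectation of [CJR] over $\mathbb Q$. For $T^3_{6,6}$ it is $\mathbb Q^{1531319}$, in degree $15$.

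**Theorem B.** *For all $3\le d\le n$, the space $T^{d-1}_{d,n}$ of $n$ points on a tropical hyperplane is Cohen–Macaulay over $\mathbb Z$. It is homotopy equivalent to a wedge of $\beta^{d-1}_{d,n}$ spheres of dimension $(d-2)n-1$.*

For $d=3$ these are Develin's $2^n-3$ spheres. I do not prove shellability in the new cases, and I do not exclude torsion for $(r,d)=(3,5)$ or $(3,6)$.

### Method

The proofs in [Dev] and [MY] use a canonical tropical line through the points. Already for four points on a tropical plane in three-space, no continuous choice of plane exists [DP]. We show instead that the set of *all* tropicalized linear spaces through the points is acyclic (Proposition 3). We combine this with a local vanishing theorem (Proposition 5). That theorem adapts the weight arguments of Hacking [Hac] and is related to those of Hiatt–Simpson–Wang–Wu [HSWW], but it needs no transversality at the toric boundary.

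## 2. Tools

Cohomology means sheaf cohomology. A compact Hausdorff space is *acyclic* if it has the cohomology of a point. We use the Vietoris–Begle theorem: a proper surjection of locally compact Hausdorff spaces with acyclic fibres induces isomorphisms on cohomology over every open subset of the target, and on cohomology with compact supports.

Let $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$, and let
$$\mathbb{TP}^{d-1}=(\overline{\mathbb R}^d\setminus\{\infty\})/\mathbb R(1,\dots,1)$$
be the *compact* tropical projective space. A subset is *tropically convex* if its preimage in $\overline{\mathbb R}^d$ is closed under coordinatewise minimum. Such a set contracts onto any of its points $c$. Indeed, using representatives with minimum $0$, take the homotopy $(x,t)\mapsto\min(x-\log(1-t),\,c-\log t)$.

Give $\mathbb C$ the trivial valuation, and write $V^{an}$ for the Berkovich space of a variety $V$ [Ber]. It is locally compact and Hausdorff, and proper morphisms induce proper maps. The fibre of $V^{an}\to W^{an}$ over a point $z$ is the analytification of the fibre over the completed residue field $\mathcal H(z)$. Coordinatewise valuation is denoted $\mathrm{val}$. It is a proper map on a torus.

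We use two published facts.

**(F1)** [MS, Ch. 4] Let $K$ be a complete valued field. Let $L\subset K^d$ be an $r$-dimensional subspace with Plücker vector $P$, and put $p=\mathrm{val}\,P$. Then $\mathrm{val}(L^{an})$ is the set $L_p$ of $x\in\overline{\mathbb R}^d$ such that, for every $(r+1)$-set $J$, the minimum $\min_{i\in J}(p_{J-i}+x_i)$ is infinite or attained twice.

In particular, this set depends only on $p$. We also regard $L_p$ as a closed tropically convex subset of $\mathbb{TP}^{d-1}$.

**(F2)** [Shi] Under (c), every matrix in $X^r_{d,n}$ is the valuation of a matrix of rank at most $r$ over the field of Hahn series with complex coefficients and real exponents.

The converse of (F2) holds over every valued field, because any lift of a tropically nonsingular matrix has nonzero determinant.

## 3. Acyclic fibres

Assume (c) throughout this section. Let $G=\mathrm{val}(\mathrm{Gr}(r,d)^{an})$ be the compact tropical Grassmannian, in Plücker coordinates.

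**Lemma 1.** *Let $L\subset K^N$ be a linear subspace over a complete valued field. Every nonempty fibre of $\mathrm{val}:L^{an}\to\overline{\mathbb R}^N$ is compact and contractible.*

*Proof.* Consider the fibre over $x$. Intersect $L$ with the hyperplanes $y_i=0$ for which $x_i=\infty$, and delete these coordinates. We may then assume that $x$ is finite.

Put $\rho_i=e^{-x_i}$, and choose a basis $B$ maximizing $|P_B|/\prod_{i\in B}\rho_i$. By Cramer's rule, on $L$ we have $y_j=\sum_{i\in B}c_{ji}y_i$ with $|c_{ji}|\rho_i\le\rho_j$. Hence $\{|y_j|\le\rho_j\text{ for all }j\}$ is a closed polydisc in the coordinates $y_B$.

Use Berkovich's contraction of this polydisc to its Gauss point. At time $t$ it sends a seminorm $z$ to
$$g\mapsto\max_\nu|\partial_\nu g|_z\,t^{|\nu|}\rho^\nu,$$
where the $\partial_\nu$ are divided derivatives. This homotopy never decreases $|g|$. So it preserves the closed subset $\{|y_j|=\rho_j\text{ for all }j\}$, which is our fibre. ∎

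The next lemma is close to known results on initial degenerations of Grassmannians [CHW, Cor]. We give a direct proof.

**Lemma 2.** *The fibres of $\mathrm{Gr}(r,d)^{an}\to G$ are acyclic.*

*Proof.* Let $p\in G$. After relabelling and normalizing, assume $p_{[r]}=0$. Represent subspaces as column spans of $d\times r$ matrices with rows $\ell_1,\dots,\ell_d$, where $\ell_1,\dots,\ell_r$ is the standard basis. Write $[J]$ for the minor on rows $J$.

Let $R_k\subset(\mathbb A^{r(k-r)})^{an}$ be the compact set of $(\ell_{r+1},\dots,\ell_k)$ with $\mathrm{val}[J]=p_J$ for all $r$-sets $J\subset[k]$. Then $R_r$ is a point, and $R_d\neq\emptyset$ is the fibre over $p$.

Over $z\in R_k$, consider the linear forms $\lambda_I(\ell)=\det(\ell_I,\ell)$, for $I\subset[k]$ with $|I|=r-1$. They embed $\mathbb A^r_{\mathcal H(z)}$ as a linear subspace. The fibre of $R_{k+1}\to R_k$ over $z$ is obtained by prescribing their valuations. By Lemma 1 it is empty or contractible. By (F1), which alternative holds depends only on the valuations of the determinants $\det(\lambda_{I_1},\dots,\lambda_{I_r})$.

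These valuations do not depend on $z$:

- If $d=r+1$, then $k=r$ and there is only one $z$.
- If $r=2$, then $\det(\lambda_a,\lambda_b)=\pm[ab]$.
- If $r=3$ and $k\le5$, then among any three pairs in $[k]$, two share an element. The identity $(a\times b)\times(a\times c)=[abc]\,a$ gives $\det(\lambda_{ab},\lambda_{ac},\lambda_{ef})=\pm[abc][aef]$.

Some fibre of $R_{k+1}\to R_k$ is nonempty, so all are contractible. Apply Vietoris–Begle repeatedly. ∎

For a finite list $A$ of points of $\mathbb{TP}^{d-1}$, let
$$G(A)=\{p\in G: A\subset L_p\}.$$
This set is compact, since the relation $x\in L_p$ is closed. We identify a matrix with its list of columns. Condition (c) does not involve $n$, so (F2) gives:

$(*)$ *If $A$ is a real matrix with $d$ rows and at least $d$ columns, then $G(A)\ne\emptyset$ if and only if $A$ has tropical rank at most $r$.*

**Proposition 3.** *For every $A\in X$, the space $G(A)$ is acyclic.*

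*Proof.* Call a list $A$ *admissible* if it has at least $d$ members, its first member $a$ is finite, and $G(A)\ne\emptyset$. We prove the claim for all admissible lists.

*Step 1: the compact set $C(A)=\{x\in\mathbb{TP}^{d-1}:G(A,x)\ne\emptyset\}$ is tropically convex.*

Let $x,y\in C(A)$ and $z=\min(x,y)$. First suppose that $A$, $x$ and $y$ are finite. If $z\notin C(A)$, then by $(*)$ some $(r+1)$-minor of $(A,z)$ involving the last column is nonsingular. Say its unique optimal permutation uses the entry $z_i$, and that $z_i=x_i$. Since $x\ge z$, this permutation remains the unique optimum when $z$ is replaced by $x$. This contradicts $x\in C(A)$.

In general, put $v^t=\min(v,a+t)$ for $t\ge0$. This vector is finite and tends to $v$ as $t\to\infty$. Also $a^t=a$, and $(v^t)^{t'}=v^{t'}$ for $t'\le t$. Each $L_p$ is closed and tropically convex. Therefore $G(A,v)$ is the intersection of the decreasing compact sets $G(A^t,v^t)$. Since $z^t=\min(x^t,y^t)$, the finite case shows that every $G(A^t,z^t)$ is nonempty. Hence $G(A,z)\ne\emptyset$.

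For an $(r-1)$-set $I\subset[d]$, let $F_I=\{x:x_i=\infty\text{ for }i\in I\}$.

*Step 2: if $A$ contains a point $x_I\in F_I$ for every $I$, then $G(A)$ is a single point.*

Let $p,q\in G(A)$ be realized by subspaces $L,L'$. Let $B$ be a basis of the matroid of $p$. For $i\in B$, the vectors of $L$ vanishing on $B-i$ form a line. Hence $x_{B-i}=(p_{B-i+j})_j$ in $\mathbb{TP}^{d-1}$.

Among the coordinates in $B$, the point $x_{B-i}$ is finite only at $i$. Lifting these $r$ points to $L'$ over a field extension shows that $B$ is also a basis for $q$. Thus $x_{B-i}=(q_{B-i+j})_j$ as well, and
$$p_{B-i+j}-p_B=q_{B-i+j}-q_B .$$
By symmetry, $p$ and $q$ have the same bases. The basis exchange graph is connected, so $p=q$.

*Step 3: induction on the number of $I$ for which $A$ has no point in $F_I$.*

Take such an $I$, and form the compact space
$$W=\{(p,x):p\in G(A),\ x\in L_p\cap F_I\}.$$
An $r$-dimensional subspace contains a nonzero vector vanishing on $I$. So the fibres of $W\to G(A)$ are nonempty and tropically convex, hence contractible.

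The other projection maps $W$ onto $C(A)\cap F_I$, which is contractible by Step 1. Its fibres $G(A,x)$ are acyclic by induction. By Vietoris–Begle, $W$ is acyclic, and hence so is $G(A)$. ∎

Now define
$$Z=\{(L,Y)\in\mathrm{Gr}(r,d)\times(\mathbb C^*)^{d\times n}:\text{the columns of }Y\text{ lie in }L\}.$$
It is open in a vector bundle over the Grassmannian, so it is smooth and irreducible of dimension $r(d-r)+rn=m$. The projection $f:Z\to(\mathbb C^*)^{d\times n}$ is proper. By (F2), the proper map $\tau=\mathrm{val}\circ f^{an}$ has image $X$.

**Corollary 4.** *The fibres of $\tau:Z^{an}\to X$ are acyclic.*

*Proof.* Map $\tau^{-1}(A)$ onto $G(A)$ by forgetting the columns of $Y$ one at a time and then tropicalizing $L$. By Lemmas 1 and 2, each step is a surjection of compact spaces with acyclic fibres. Apply Proposition 3. ∎

## 4. Local vanishing

In this section coefficients are rational. Recall that a proper map $f$ from a smooth $m$-dimensional variety is *semismall* if, for every $e$, the locus with $e$-dimensional fibres has dimension at most $m-2e$. In that case $Rf_*\mathbb Q[m]$ is perverse.

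**Proposition 5.** *Let $Z$ be any smooth irreducible complex variety of dimension $m$. Let $f=(f_1,\dots,f_N):Z\to(\mathbb C^*)^N$ be proper and semismall. Put $\tau=\mathrm{val}\circ f^{an}$ and $X=\tau(Z^{an})$. If the fibres of $\tau:Z^{an}\to X$ are acyclic, then*
$$H^k(X,X\setminus w)=0\qquad\text{for all }k<m\text{ and all }w\in X\setminus0 .$$

*Proof.* The set $X$ is a rational fan, and local cohomology is constant on the relative interior of each cone. So we may assume that $w$ is a primitive integer vector. After an automorphism of the torus, $w=e_1$. Let $\rho=\mathbb R_{\ge0}e_1$. Since $X$ is a cone,
$$H^k(X,X\setminus w)\cong H^{k-1}(X\setminus0,\,X\setminus\rho).\tag{1}$$

*Step 1: passage to weight zero.* Choose a smooth compactification $\overline Z$, with simple normal crossing boundary $D$, on which $f$ extends to a morphism $\bar f:\overline Z\to(\mathbb P^1)^N$. As $f$ is proper, $\bar f^{-1}((\mathbb C^*)^N)=Z$.

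For a component $D_a$ of $D$, let $v_a=(\mathrm{ord}_{D_a}f_i)_i$. Then $v_a\neq0$. Since each $f_i$ is a morphism to $\mathbb P^1$, its zeros and poles are disjoint. So the vectors $v_a$ of components with a common point lie in a common closed orthant.

Let $E$ be the union of the components with $v_a\in\rho$, and let $D'$ be the union of the others. Write $\Delta(\cdot)$ for dual complexes.

By Thuillier's theorem [Thu, §3], $Z^{an}$ deformation retracts onto the cone $\Sigma$ over $\Delta(D)$, and the homotopy preserves the fibres of the retraction. Locally each $f_i$ is a unit times a monomial in the equations of $D$. Hence $\tau$ factors through the retraction. The induced map on $\Sigma$ is linear on cones and sends the generator belonging to $D_a$ to $v_a$.

By the orthant property, the preimage of $0$ in $\Sigma$ is the apex, and the preimage of $\rho$ is the cone over $\Delta(E)$. Moreover, $\Delta(D)\setminus\Delta(E)$ deformation retracts onto $\Delta(D')$. Put $E^\circ=D\setminus D'$. Vietoris–Begle now gives
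$$H^k(X\setminus0,X\setminus\rho)\cong H^k(\Delta(D),\Delta(D'))\cong W_0H^k(D,D')=W_0H^k_c(E^\circ).\tag{2}$$
The second isomorphism is Deligne's description of weight zero cohomology for complete normal crossing varieties [Del].

*Step 2: Artin vanishing.* Let $Z'=\overline Z\setminus D'$. This is the preimage of $\mathbb C\times(\mathbb C^*)^{N-1}$ under $\bar f$, so it is proper over that space. It is the disjoint union of the closed set $E^\circ=\{f_1=0\}$ and the open set $Z$.

Let $i$ and $j$ be the inclusions of $E^\circ$ and $Z$ into $Z'$. Let $i_0$ and $j_0$ be the inclusions of $O=\{0\}\times(\mathbb C^*)^{N-1}$ and of its complement into $\mathbb C\times(\mathbb C^*)^{N-1}$.

The complex $\mathcal P=Rf_*\mathbb Q[m]$ is perverse. As $j_0$ is affine, so are $j_{0!}\mathcal P$ and $Rj_{0*}\mathcal P$. Hence $i_0^*Rj_{0*}\mathcal P$ lies in perverse degrees $\ge-1$. Since $O$ is affine, Artin vanishing [BBD, §4.1] shows that its compactly supported cohomology vanishes in degrees below $-1$. By proper base change,
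$$H^k_c(E^\circ,i^*Rj_*\mathbb Q)=0\qquad(k<m-1).$$
The triangle $i^!\mathbb Q\to\mathbb Q_{E^\circ}\to i^*Rj_*\mathbb Q$ then shows that
$$H_c^k(E^\circ,i^!\mathbb Q)\to H^k_c(E^\circ)\quad\text{is surjective for }k<m-1.\tag{3}$$

*Step 3: weights.* By the theory of mixed Hodge modules [Sai], the map in (3) is a morphism of mixed Hodge structures.

The sheaf $\mathbb Q_{E^\circ}$ has a Mayer–Vietoris resolution by the constant sheaves on the intersections $E_J$ of its components, with $J\ne\emptyset$. Each $E_J$ is smooth of codimension $|J|$ in the smooth variety $Z'$. By Verdier duality, $i^!\mathbb Q$ is therefore an iterated extension of shifts of the Tate twists $\mathbb Q_{E_J}(-|J|)$.

The groups $H^*_c(E_J)$ have weights $\ge0$. So the source of (3) has weights $\ge2$. It follows that $W_0H_c^k(E^\circ)=0$ for $k<m-1$. Combine this with (1) and (2). ∎

**Proof of (c)⇒(a).** Take $Z$ and $f$ as in Section 3. Matrices of rank $r-k$ form a locus of dimension $m-k(d+n-2r+k)$. The fibre of $f$ over such a matrix is a Grassmannian of dimension $k(d-r)$. Since $n\ge d$, the map $f$ is semismall. By Corollary 4, Proposition 5 applies.

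By the Bieri–Groves theorem [MS, Ch. 3], $\dim X=m$, so $\dim T=s$. Since $X\cong\Lambda\times\mathrm{cone}(T)$,
$$H^k(X,X\setminus w)\cong\begin{cases}\widetilde H^{k-d-n}(T)&\text{if }w\in\Lambda,\\ H^{k-d-n}(T,T\setminus[w])&\text{if }w\notin\Lambda.\end{cases}$$
As $\Lambda\neq0$, the reduced cohomology of $T$ and all its local cohomology vanish below degree $s$. This is the topological criterion for the Cohen–Macaulay property [Mun]. ∎

## 5. The Betti numbers

Assume (c). By Section 4, $\beta^r_{d,n}=(-1)^m\chi_c(X)$. By Proposition 3, $\chi_c(X)$ equals the Euler characteristic with compact supports of
$$\{(p,A)\in G\times\mathbb R^{d\times n}:A\subset L_p\}.$$
We use that $\chi_c$ is additive on polyhedral sets, and multiplicative for piecewise linear maps whose fibres all have the same $\chi_c$.

Consider an essential central hyperplane arrangement over a valued field, with characteristic polynomial $\chi(q)$. The tropicalization of its complement, embedded by the defining forms, has $\chi_c=\chi(0)$. Indeed, the tropicalization of a nonzero flat in $\overline{\mathbb R}^N$ is an infinite cone, with apex $\infty$, over a compact contractible set. So it has $\chi_c=0$. The zero flat has $\chi_c=1$, and Möbius inversion gives the claim.

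Let $G_M\subset G$ be the stratum with underlying matroid $M$. If $M$ has a loop, then $L_p$ has no finite points. Otherwise $\chi_c(L_p\cap\mathbb R^d)=(-1)^r\mu(M)$, where $\mu(M)=|\chi_M(0)|$. Hence
$$\beta^r_{d,n}=(-1)^{r(d-r)}\sum_{M\text{ loopless}}\chi_c(G_M)\,\mu(M)^n.\tag{4}$$

To find $\chi_c(G_M)$, add the rows $\ell_{r+1},\dots,\ell_d$ one at a time, as in Lemma 2. The allowed positions of each new row form the complement of an arrangement in a linear subspace. By the determinant identities in that proof, the intersection lattice depends only on $M$, and the tropicalization depends only on the tropical Plücker coordinates of the earlier rows. Therefore $\chi_c(G_M)=\gamma_M(0)$, where $\gamma_M(q)$ is the product of the characteristic polynomials of these arrangements.

**The case $r=d-1$.** Here $M$ is determined by its unique circuit, of size $k\ge2$. We have $\gamma_M=(q-1)^{k-1}$ and $\mu(M)=k-1$. Equation (4) gives the stated formula.

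**The case $r=3$.** A simple matroid on $k$ elements is determined by its lines $\ell$ with at least three points, and $\mu=\binom{k-1}2-\sum_\ell\binom{|\ell|-1}2$. Put $g=\gamma_M/(q-1)^{k-1}$. Adding points one at a time gives the complete list for $k\le6$:

| $k$ | lines | labellings | $g(q)$ | $\mu$ |
|---|---|---|---|---|
| 3 | none | 1 | $(q-1)^{-2}$ | 1 |
| 4 | none | 1 | $1$ | 3 |
| 4 | 123 | 4 | $(q-1)^{-1}$ | 2 |
| 5 | none | 1 | $(q-2)(q-3)$ | 6 |
| 5 | 123 | 10 | $q-2$ | 5 |
| 5 | 123, 145 | 15 | $1$ | 4 |
| 5 | 1234 | 5 | $(q-2)/(q-1)$ | 3 |
| 6 | none | 1 | $(q-2)(q-3)(q^2-9q+21)$ | 10 |
| 6 | 123 | 20 | $(q-2)(q-3)(q-4)$ | 9 |
| 6 | 123, 145 | 90 | $(q-2)(q-3)$ | 8 |
| 6 | 123, 456 | 10 | $(q-2)^2$ | 8 |
| 6 | 123, 345, 156 | 120 | $q-2$ | 7 |
| 6 | 123, 345, 156, 246 | 30 | $1$ | 6 |
| 6 | 1234 | 15 | $(q-2)(q-3)$ | 7 |
| 6 | 1234, 156 | 60 | $q-2$ | 6 |
| 6 | 12345 | 6 | $(q-2)(q-3)/(q-1)$ | 4 |

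Adding a parallel element multiplies $\gamma_M$ by $q-1$ and preserves $\mu$. So (4) becomes $\beta^3_{d,n}=\sum_kS(d,k)\sigma_k$, where $\sigma_k$ is the sum of $g(0)\mu^n$ over the simple matroids on $[k]$. The table gives
$$\sigma_3=1,\qquad\sigma_4=3^n-4\cdot2^n,\qquad\sigma_5=6\cdot6^n-20\cdot5^n+15\cdot4^n+10\cdot3^n,$$
$$\sigma_6=126\cdot10^n-480\cdot9^n+580\cdot8^n-150\cdot7^n-90\cdot6^n-36\cdot4^n.$$
Thus $\beta^3_{5,n}=\sigma_5+10\sigma_4+25$ and $\beta^3_{6,n}=\sigma_6+15\sigma_5+65\sigma_4+90$, as stated. ∎

There are two independent checks. First, $1-\beta^3_{5,5}=-3120$ is the Euler characteristic computed in [CJR]. Second, the $d=5$ formula at $n=6$ and the $d=6$ formula at $n=5$ both give $40921$, in agreement with transposition.

## 6. The remaining cases are not pure

Cohen–Macaulay complexes are pure, so (a) implies (b). To finish Theorem A, suppose that (c) fails. We show that $X$ has local dimension at most $m$ at some point, while $\dim X>m$.

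**A point of local dimension at most $m$.** There are $m$ entries lying in the first $r$ rows or the first $r$ columns. Choose them linearly independent over $\mathbb Q$.

For $i,j>r$, consider the minor on rows $[r]+i$ and columns $[r]+j$. Among its terms containing $A_{ij}$, there is a unique smallest one, $A_{ij}+\alpha$. Among its other terms, there is a unique smallest one, $\alpha_{ij}$. So the minor is singular exactly when $A_{ij}=\alpha_{ij}-\alpha$.

Lift each chosen entry $a$ to $t^a$, and complete the lift to a matrix of rank $r$. The new entries have valuations $\alpha_{ij}-\alpha$, so we obtain a point $A\in X$. Near $A$ the same terms are smallest. Hence near $A$ the set $X$ lies in the graph of a linear map on $\mathbb R^m$.

**The inequality $\dim X>m$.** This is Zwick's theorem [Zwi]. For completeness we give a short proof along his lines, starting from variants of the examples in [DSS] and [Shi].

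*The case $(d,n,r)=(7,7,3)$.* Index rows and columns by the points and lines of the Fano plane. Put arbitrary positive numbers at the 21 incidences and zeros elsewhere.

No $a\times b$ block with $a+b=5$ consists of incidences. So, by the Frobenius–König theorem, every $4\times4$ submatrix has a permutation of weight zero. The number of such permutations is even, because the non-incidence matrix has rank $3$ over $\mathbb F_2$. Hence the tropical rank is at most $3$.

The non-incidence graph is connected, so adding $\Lambda$ gives a family of dimension $21+13=34>33=m$.

*The case $(6,6,4)$.* Take three $2\times2$ zero blocks on the diagonal, and let the other 24 entries be arbitrary in the interval $(1,2)$. Delete one row and one column.

An optimal permutation uses no off-block entry if the deleted row and column belong to the same block, and exactly one otherwise. In either case some intact zero block is matched within itself, and this can be done in two ways. Hence the tropical rank is at most $4$.

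Adding $\Lambda$ contributes three dimensions for each block. This gives a family of dimension $24+9=33>32=m$.

*Propagation.* Given $A\in X$, the columns that can be appended while keeping the rank at most $r$ form a set of dimension at least $r$. If $A$ has rank below $r$, any column will do. Otherwise use the tropical span of the columns, whose dimension is the tropical rank [DSS, Theorem 4.2]. The same holds for rows. So the inequality passes from $(d,n,r)$ to $(d,n+1,r)$ and $(d+1,n,r)$.

Next, border $A$ by an arbitrary row and column with a sufficiently negative corner entry. The result has tropical rank at most $r+1$. So the codimension of $X$ does not increase from $(d,n,r)$ to $(d+1,n+1,r+1)$, while $dn-m=(d-r)(n-r)$ is unchanged.

These moves reach every triple violating (c). This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Let $r=d-1$, so that $m=dn-(n-d+1)$.

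**Integral vanishing.** Call $u\in\mathbb R^d$ a *witness* for $A$ if every row $i$ is, for some column $j$, the unique minimizer of $k\mapsto u_k+A_{kj}$.

A witness exhibits a nonsingular $d\times d$ submatrix. Conversely, suppose that a nonsingular $d\times d$ submatrix has its optimum on the diagonal. The arc weights $A_{ki}-A_{ii}$ then have positive sum along every directed cycle. So there are potentials $u$ with $u_i+A_{ii}<u_k+A_{ki}$ for all $k\ne i$. Thus $A$ has a witness exactly when $A\notin X$.

The set of witnesses of $A$ is open. It is closed under coordinatewise maximum and under adding constants, so it is contractible when nonempty.

Let $U\subset\mathbb R^{d\times n}$ be open and convex, and put
$$\Omega=\{(A,u):A\in U,\ u\text{ is a witness for }A\}.$$
The projection $\pi:\Omega\to U\setminus X$ has contractible open subsets of $\mathbb R^d$ as fibres. Hence $R\pi_!\mathbb Z=\mathbb Z[-d]$. By Poincaré duality, $\Omega$ and $U\setminus X$ have the same integral homology.

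For a surjective partial map $\varphi:[n]\rightharpoonup[d]$, let $\Omega_\varphi\subset\Omega$ be the set where $\varphi(j)$ is the unique minimizer in column $j$ for all $j\in\mathrm{dom}\,\varphi$. These sets are open and convex, and they cover $\Omega$. The intersection $\Omega_\varphi\cap\Omega_\psi$ is either empty or equal to $\Omega_{\varphi\cup\psi}$.

By the nerve theorem, $\Omega$ is homotopy equivalent to the order complex of the poset of nonempty sets $\Omega_\varphi$. Label each such set by the largest $\varphi$ defining it. Domains have between $d$ and $n$ elements, so the order complex has dimension at most $n-d$. By duality,
$$H_c^k(X\cap U;\mathbb Z)\cong\widetilde H_{dn-k-1}(U\setminus X;\mathbb Z)=0\qquad(k<m).$$
The same holds with coefficients in any field. Taking $U$ to be a small ball about each point of $X$ shows, as in Section 4, that $T$ is Cohen–Macaulay over every field, hence over $\mathbb Z$.

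**Homotopy type.** For $d=3$ the claim follows from Develin's shelling. For $d\ge4$ it remains to show that $T$ is simply connected.

Let $H\subset\mathbb R^d/\mathbb R(1,\dots,1)$ be the set where the minimum coordinate is attained twice. The columns of any $A\in X$ lie on a tropical hyperplane, whose infinite coefficients can be replaced by large finite ones. So the linear map $\theta:H^n\to X/\Lambda$ is onto, as also used in [DP].

The fibre of $\theta$ over $A$ is the set of translations moving all columns of $A$ into $H$. It is tropically convex, hence path connected. The fibre over $0$ is the diagonal copy of $H$.

The link of $H^n$ is the join of $n$ copies of the $(d-3)$-skeleton of a $(d-1)$-simplex. This complex is shellable, so it and all its links of dimension at least $2$ are simply connected. The diagonal has codimension $(n-1)(d-2)\ge3$. Therefore $H^n\setminus\theta^{-1}(0)$ is simply connected.

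Every loop in $(X/\Lambda)\setminus0$ is homotopic to a polygonal loop each of whose segments lies in the image of one cone of $H^n$. Lift each segment to its cone, and join consecutive lifts inside the fibres. The resulting loop contracts in $H^n\setminus\theta^{-1}(0)$, so the original loop contracts too.

Thus $T$ is a simply connected $s$-dimensional complex with reduced integral homology only in degree $s$. It is therefore a wedge of $s$-spheres, and Section 5 counts them. ∎
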